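# Decoupling without ε-loss for three-dimensional quadratic surfaces in ℝ⁶

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the factor $N^\epsilon$ from Oh's decoupling theorem for every nondegenerate three-dimensional quadratic surface in $\mathbb R^6$ and every exponent except the critical one. We also prove two $\epsilon$-removal theorems for quadratic surfaces of arbitrary dimension and codimension.

## 1. Introduction

Let $Q:\mathbb R^d\to\mathbb R^n$ be a tuple of quadratic forms, and write $Q(\xi)=B(\xi,\xi)$ with $B$ symmetric and bilinear. For dyadic $\delta\le1$, let $\mathcal P_\delta$ be the partition of $[0,1]^d$ into cubes $\theta=c_\theta+[0,\delta]^d$. Fix $C_0\ge2\sqrt d$. A family $(f_\theta)_{\theta\in\mathcal P_\delta}$ of functions on $\mathbb R^{d+n}$ is *$\delta$-admissible* if
$$\operatorname{supp}\widehat{f_\theta}\subset\{(\xi,\omega):|\xi-c_\theta|\le C_0\delta,\ |\omega-Q(\xi)|\le C_0\delta^2\}.$$
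Let $D_{q,p}(\delta)$ be the best constant in
$$\Big\|\sum_\theta f_\theta\Big\|_p\le D_{q,p}(\delta)\Big(\sum_\theta\|f_\theta\|_p^q\Big)^{1/q}$$
for such families, and put $D_p=D_{p,p}$.

### Previous results

For $d=n=3$, call $Q$ *nondegenerate* if $\det B(w,\cdot)\not\equiv0$. Oh [O] proved $D_p(\delta)\lesssim_\epsilon\delta^{-\Gamma_p-\epsilon}$ for these surfaces, with the following sharp exponents. His $N$ is our $\delta^{-2}$.

- If $Q$ vanishes on a plane, then $\Gamma_p=\max(2-\frac4p,\,3-\frac{12}p)$, and the critical exponent is $p_c=8$.
- Otherwise $\Gamma_p=\max(\frac32-\frac3p,\,3-\frac{12}p)$, and $p_c=6$.

Guo, Oh, Zhang and Zorin-Kranich later found the exponents for every $Q$. For subspaces $U\subset V\subset\mathbb R^d$, put
$$k=\dim U+\dim V,\qquad m=\dim\operatorname{span}B(U,V).$$
For $2\le q\le p<\infty$, [GOZZ, Theorem 1.1] says that $D_{q,p}(\delta)\lesssim_\epsilon\delta^{-\Gamma_{q,p}-\epsilon}$, with the optimal exponent
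$$\Gamma_{q,p}=\max_{U\subset V}\Big[\Big(\frac12-\frac1p\Big)\dim U+\Big(\frac12-\frac1q\Big)\dim V-\frac{2m}p\Big].\tag{1}$$
In their notation, $\dim V=d'$ and $U$ is the common radical of $n'$ forms restricted to $V$. If the components of $Q$ are linearly independent, set
$$p_*=2+\max_{U\subset V,\ k<2d}\frac{4(n-m)}{2d-k}.$$
Their restriction estimate [GOZZ, §2.2] gives boundedness of the extension operator $L^p([0,1]^d)\to L^p(\mathbb R^{d+n})$ for $p>p_*$.

To my knowledge, (1) is the best previous general bound, both for Oh's class and for arbitrary $Q$. More is known in special situations.

- For the parabola, Guth, Maldague and Wang [GMW] reduced the loss to a power of $\log(1/\delta)$. The recent preprint [P], whose text I could not consult, announces constant-loss inequalities. I claim no novelty for the parabola.
- For periodic exponential sums on the parabola, lossless bounds for $p<6$ are proved in [DFGGL], and the sharp $L^6$ bound in [DFGGL, LY].
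- For exponential sums on paraboloids, supercritical $\epsilon$-removal is due to Bourgain [B] and Killip–Vişan [KV].

### New results

**Theorem 1.** *Let $d=n=3$ and let $Q$ be nondegenerate. For every $p\in[2,\infty)$ with $p\ne p_c$,*
$$\delta^{-\Gamma_p}\le D_p(\delta)\le C_{Q,p}\,\delta^{-\Gamma_p}.$$

By the usual localization [O, §6], the factor $N^\epsilon$ can therefore be deleted from both parts of [O, Theorem 1.1] whenever $p\neq p_c$.

The restriction $p\ne6$ cannot be dropped in general. For $Q=(\xi_1^2,\xi_2^2,\xi_3^2)$, the threefold product of Bourgain's example [B, p. 118] gives $D_6(\delta)\gtrsim\delta^{-1}(\log\frac1\delta)^{1/2}$. I do not improve the upper bound at $p=p_c$, and I do not decide whether a loss is necessary at $p_c=8$.

**Theorem 2.** *Let $d,n\ge1$ and $2<p<\infty$.*

*(a) If $(k-d)(\frac12-\frac1p)<\frac{2m}p$ for all $0\ne U\subset V$, then $D_p(\delta)\lesssim\delta^{-d(1/2-1/p)}$.*

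*(b) If the components of $Q$ are linearly independent and $p>p_*$, then $D_p(\delta)\lesssim\delta^{-d+2(d+n)/p}$.*

*(c) If $Q=|\xi|^2$ and $p>2+4/d$, then $D_{2,p}(\delta)\lesssim\delta^{-d/2+(d+2)/p}$.*

In particular, $\ell^p$ decoupling for the paraboloid has no loss, in any dimension, when $p\neq2+4/d$. Part (c) removes the loss from the supercritical Bourgain–Demeter theorem [BD].

The proofs apply the known estimates only over short ranges of scales, where the $\epsilon$-loss can be absorbed. They use ideas from refined decoupling ([GIOW], also due to Du and Zhang), the high–low method [GMW], Tao's sparse decompositions [T], and the Bourgain–Guth argument [BG].

## 2. Conventions

Write $\alpha_r=\frac12-\frac1r$, $\alpha=\alpha_p$, $e(y)=e^{2\pi iy}$ and $\Sigma(\xi)=(\xi,Q(\xi))$. Constants $c,C>0$ may change from line to line. Side lengths of frequency boxes are dyadic. For a union $R$ of cubes, $f_R=\sum_{\theta\subset R}f_\theta$, and $f=\sum_\theta f_\theta$.

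For $z=(x,t)\in\mathbb R^d\times\mathbb R^n$, let $Q_t$ be the Hessian of $t\cdot Q$, and put
$$T_{\delta,\xi}z=(\delta(x+Q_t\xi),\delta^2t).$$
We use the following standard facts.

**Rescaling.** We have
$$z\cdot\Sigma(\xi_0+\sigma\xi)=z\cdot\Sigma(\xi_0)+T_{\sigma,\xi_0}z\cdot\Sigma(\xi),\qquad T_{\delta,\xi_0+\sigma\xi}=T_{\delta/\sigma,\xi}T_{\sigma,\xi_0}.\tag{2}$$
Thus, for $\tau\in\mathcal P_\sigma$, the family $(f_\theta)_{\theta\subset\tau}$ rescales to a $\delta/\sigma$-admissible family with the same $C_0$. Also $(f_\tau)_\tau$ is $\sigma$-admissible. Hence $D_p$ is submultiplicative. Since $\Gamma_p$ is optimal, this gives the lower bound in Theorem 1.

**Support constants.** Power bounds for $D_{q,p}$ do not depend on $C_0$, except that their constants grow polynomially in $C_0$. To see this, regroup the functions at scale $\sim C_0\delta$. The same argument permits invertible linear changes of $\xi$ and of $\omega$.

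**Cylinders.** Suppose a linear surjection maps the Fourier supports into admissible regions for another quadratic map, with $O(1)$ supports per region. Then decoupling for that map applies, by Fubini's theorem.

**Flat decoupling.** The $\ell^pL^p$ decoupling constant for $K$ boundedly overlapping translates of a box is $O(K^{2\alpha})$.

**Interpolation.** Linear and bilinear estimates that hold for every $C_0$ can be interpolated, by composing with smooth Fourier cutoffs whose kernels are uniformly bounded in $L^1$.

## 3. Proof of Theorem 2(a)

For $\ell\ge\delta$, define
$$X_\ell=\ell^{-d\alpha}\Big(\sum_{\tau\in\mathcal P_\ell}\|f_\tau\|_p^p\Big)^{1/p}.$$
For $\tau\in\mathcal P_s$, let $w_\tau$ be the probability density proportional to $(1+|T_{s,c_\tau}z|)^{-d-n-1}$.

**Lemma 3.** *Under the hypothesis of Theorem 2(a), there is $\vartheta\in(0,1)$ such that every $s$-admissible family satisfies*
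$$\|f\|_p\lesssim_\epsilon s^{-\epsilon}X_s^{1-\vartheta}\|G\|_{p/2}^{\vartheta/2},\qquad G=\sum_{\tau\in\mathcal P_s}|f_\tau|^2*w_\tau.$$

*Proof.* Put $r=p+2\beta$ and $q=r/(1+\beta)$, so that $2\le q\le r$. For small $\beta>0$ the strict inequalities in the hypothesis persist, and (1) gives $\Gamma_{q,r}=d\alpha_q$. Therefore
$$D_{q,r}(1/K)^r\lesssim_\epsilon K^{d(p/2-1)+\epsilon}.\tag{3}$$

Discard the zero functions. Set $g_\tau=|f_\tau|^2*w_\tau$, and $g_\sigma=\sum_{\tau\subset\sigma}g_\tau$ for larger cubes $\sigma$. By the Fourier support, $|f_\tau|^2\lesssim g_\tau$. Suppose $\sigma$ has side $\ell\ge K^2s$, and let $\sigma'$ run over its subcubes of side $\ell/K$. We claim that
$$\int|f_\sigma|^rg_\sigma^{-\beta}\le C_\epsilon K^{d(p/2-1)+\epsilon}\sum_{\sigma'}\int|f_{\sigma'}|^rg_{\sigma'}^{-\beta}.\tag{4}$$

Rescale $\sigma$ to the unit cube. The cubes $\tau$ now have side at most $K^{-2}$, so every weight $g$ in (4) satisfies
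$$g(z+z')\lesssim(1+|z'|/K^2)^{d+n+1}g(z).\tag{5}$$
Tile space by cubes $\Delta$ of side $K^2$ with centers $z_\Delta$. Let $\psi_\Delta$ be an adapted Schwartz function with $|\psi_\Delta|\gtrsim1$ on $\Delta$ and Fourier support in $B(0,K^{-2})$. Since $r/q=1+\beta$, Hölder's inequality gives
$$\Big(\sum_{\sigma'}\|f_{\sigma'}\psi_\Delta\|_r^q\Big)^{r/q}\le g_\sigma(z_\Delta)^\beta\sum_{\sigma'}\|f_{\sigma'}\psi_\Delta\|_r^r\,g_{\sigma'}(z_\Delta)^{-\beta}.$$
Apply (3) to $(f_{\sigma'}\psi_\Delta)$, divide by $g_\sigma(z_\Delta)^\beta$, and sum over $\Delta$ using (5). This proves (4).

Fix $K$ with $C_\epsilon\le K^\epsilon$ and iterate (4). Once the side is less than $K^2s$, use the triangle inequality, at cost $K^{O(1)}$. We obtain
$$\int|f|^rG^{-\beta}\lesssim_\epsilon s^{-d(p/2-1)-2\epsilon}\sum_\tau\int|f_\tau|^rg_\tau^{-\beta}\lesssim s^{-2\epsilon}X_s^p.$$
Finally,
$$\int|f|^p\le\Big(\int|f|^rG^{-\beta}\Big)^{p/r}\Big(\int G^{p/2}\Big)^{2\beta/r}.$$
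Take $\vartheta=2\beta/r$. ∎

**Lemma 4.** *Suppose $B(v,\cdot)\neq0$ for all $v\ne0$, and let $2<p<\infty$. Let $(f_\theta)$ be $\delta$-admissible, but with the thickness $C_0\delta^2$ replaced by $C_0\kappa$. For $s\ge\delta$ and arbitrary probability densities $\mu_\tau$, the function $G=\sum_{\tau\in\mathcal P_s}|f_\tau|^2*\mu_\tau$ satisfies*
$$\|G\|_{p/2}^{1/2}\lesssim X_\delta+\sum_{\delta<\ell\le s}(\ell+\kappa/\ell)^cX_\ell.$$

*Proof.* Denote frequencies of $G$ by $(v,\nu)$. Let $P_\ell$ have multiplier $\chi(v/\ell)$, where $\chi$ is smooth, equals $1$ on $B(0,2C_0)$, and is supported in $B(0,4C_0)$. Then
$$G=P_\delta G+\sum_{\delta<\ell\le s}(P_\ell-P_{\ell/2})G.$$
Only pairs of cubes at distance $O(\delta)$ contribute to $P_\delta G$. Hence $\|P_\delta G\|_{p/2}\lesssim\sum\|f_\theta\|_p^2\le X_\delta^2$.

Similarly, $(P_\ell-P_{\ell/2})G=\sum_{\sigma\in\mathcal P_\ell}h_\sigma$, where $h_\sigma$ is a sum of $O(1)$ terms $(P_\ell-P_{\ell/2})(f_\sigma\overline{f_{\sigma'}})*\mu_\tau$ with $\operatorname{dist}(\sigma,\sigma')\lesssim\ell$. The Fourier support of $h_\sigma$ lies in
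$$\{|v|\sim\ell,\quad|\nu-2B(c_\sigma,v)|\lesssim\ell^2+\kappa\}.$$
Since $\|B(\cdot,v)\|\gtrsim|v|$, a given frequency confines $c_\sigma$ to a slab of width $O(\eta)$, where $\eta=\ell+\kappa/\ell$. These regions therefore overlap $O(\eta\ell^{-d})$ times.

Use smooth cutoffs to these regions, and interpolate Plancherel's theorem with the triangle inequality in $L^1$ or $L^\infty$. This yields
$$\Big\|\sum h_\sigma\Big\|_{p/2}\lesssim\eta^{2c}\ell^{-d(1-2/p)}\Big(\sum\|h_\sigma\|_{p/2}^{p/2}\Big)^{2/p}\lesssim\eta^{2c}X_\ell^2,$$
with $2c=\min(2/p,1-2/p)$. ∎

To prove Theorem 2(a), fix $\delta_0$ and define the finite number
$$A=\max_{\delta_0\le\delta\le1}\delta^{d\alpha}D_p(\delta)\ge1.\tag{6}$$
Take $\delta\ge\delta_0$ and normalize $X_\delta=1$. Rescaling gives $X_\ell\le A$ for all $\ell\ge\delta$.

The hypothesis, with $U=\mathbb Rv$ and $V=\mathbb R^d$, implies $B(v,\cdot)\ne0$. So for $\delta\le s$, Lemmas 3 and 4 with $\kappa=\delta^2$ give
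$$\|f\|_p\lesssim_\epsilon s^{-\epsilon}A^{1-\vartheta}(1+s^cA)^\vartheta.$$
Choose $\epsilon<c\vartheta$, and then fix $s$ small. We get $\|f\|_p\le CA^{1-\vartheta}+A/2$. For $\delta>s$ the triangle inequality gives the same bound. Hence $A\le CA^{1-\vartheta}+A/2$, and $A$ is bounded independently of $\delta_0$. ∎

## 4. Proof of Theorem 2(b) and (c)

Put $\gamma(q,p)=d-\frac dq-\frac{d+2n}p$.

**Proposition 5.** *Let the components of $Q$ be linearly independent, and let $2\le q\le p_0<\infty$. Suppose that $D_{q,p_0}(\delta)\lesssim_\epsilon\delta^{-\gamma(q,p_0)-\epsilon}$ and that the extension operator is bounded $L^q\to L^{p_0}$. Then $D_{q,p}(\delta)\lesssim\delta^{-\gamma(q,p)}$ for $p_0<p<\infty$.*

For (b), take $p_*<q=p_0<p$. Both hypotheses hold by [GOZZ], and Hölder's inequality passes from $\ell^q$ to $\ell^p$. For (c), take $q=2$ and $p_0=2+4/d$, and use [BD] and the Stein–Tomas theorem.

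### Step 1: a dual formulation

Let $r=p_0'$. Choose $\phi\in C_c^\infty(B(0,1))$ with $0\le\phi\le1$ and with $\widehat\phi$ nonvanishing on a sufficiently large ball. For finitely supported $h$, define
$$W_\delta h(\xi,\zeta)=\sum_zh(z)e(-z\cdot\Sigma(\xi))\,\phi(T_{\delta,\xi}z-\zeta).$$
Write $\|\cdot\|_{q',r}$ for the norm of $L^{q'}_\xi([0,1]^d;L^r_\zeta(\mathbb R^{d+n}))$. If the support of $h$ is $1$-separated, then
$$\|W_\delta h\|_{q',r}\lesssim_\epsilon\delta^{-\epsilon}\|h\|_{\ell^r}.\tag{7}$$

Indeed, the adjoint is $W_\delta^*a=\sum f_\theta$, where
$$f_\theta(z)=\int_\theta e(z\cdot\Sigma(\xi))(\phi*a_\xi)(T_{\delta,\xi}z)\,d\xi.$$
Minkowski's and Hölder's inequalities give $(\sum\|f_\theta\|_{p_0}^q)^{1/q}\le\delta^{\gamma(q,p_0)}\|\phi\|_1\|a\|_{q,p_0}$. Write $\phi=\sum_{j\ge0}\phi_j$, with $\widehat{\phi_j}$ supported in $B(0,2^j)$ and $\|\phi_j\|_1$ decaying faster than any power of $2^{-j}$. The family associated with $\phi_j$ is admissible with $C_0=O(4^j)$. Decoupling and the Plancherel–Pólya sampling inequality apply, each at an extra cost $2^{O(j)}$. Summing in $j$ proves (7).

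Conversely, the proposition will follow from
$$\|W_\delta h\|_{q',p'}\lesssim\|h\|_{\ell^{p'}(\mathbb Z^{d+n})}.\tag{8}$$
To see this, take an admissible family. For $\xi\in\theta$, write $f_\theta(z)=e(z\cdot\Sigma(\xi))u_\xi(T_{\delta,\xi}z)$. Since $\widehat{u_\xi}$ is supported in a fixed ball, we can solve $\phi*a_\xi=\delta^{-d}u_\xi$ with $\|a_\xi\|_p\lesssim\delta^{-d}\|u_\xi\|_p$. Then $f=W_\delta^*a$ and
$$\|a\|_{q,p}\lesssim\delta^{-\gamma(q,p)}\Big(\sum\|f_\theta\|_p^q\Big)^{1/q}.$$
So (8) bounds $\|f\|_{\ell^p(\mathbb Z^{d+n})}$. Averaging over translates of $f$ bounds $\|f\|_p$.

### Step 2: reduction to level sets

Let $E\subset\mathbb Z^{d+n}$ be finite and $|h|\le1_E$. Put $N_\lambda(\xi)=|\{\zeta:|W_\delta h(\xi,\zeta)|>\lambda\}|$. Clearly $N_0\lesssim|E|$ and $N_\lambda\lesssim|E|/\lambda$. We will prove
$$\|N_\lambda\|_{q'/r}\lesssim_\epsilon\lambda^{-r+\epsilon}|E|\qquad(\lambda\ge1),\tag{9}$$
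uniformly in $\delta$. Note that $1\le q'/r\le2$.

For $p'<r_1<r$, estimate (9) gives
$$\|W_\delta h\|_{q',r_1}\lesssim|E|^{1/r_1}+\sum_{\lambda=2^j\ge1}\lambda\,(|E|/\lambda)^{1/r_1-1/r}\|N_\lambda\|_{q'/r}^{1/r}\lesssim|E|^{1/r_1}.$$
Thus $W_\delta$ maps $\ell^{r_1,1}$ to $L^{q'}L^{r_1}$. It also maps $\ell^1$ to $L^{q'}L^1$. Apply real interpolation with second index $p'$. Since $p'\le q'$, Minkowski's inequality for the $K$-functional embeds the resulting target space in $L^{q'}L^{p'}$. This gives (8).

To prove (9), fix a large integer $J$ and put $M=\lambda^2$, $H=\lambda^6$. We may assume that $\lambda$ is large in terms of $J$. We may also assume $\delta^{-1}\ge H^{2J+1}$, since otherwise (7) suffices. Abbreviate $T_\xi=T_{\delta,\xi}$, and define
$$\mathcal R=\big\{(\xi,\zeta):\#\{z\in E:|T_\xi z-\zeta|\le3\}>M\big\}.$$
For each $\xi$, the section of $\mathcal R$ has measure $O(\lambda^{-2}|E|)$. So it suffices to work outside $\mathcal R$.

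### Step 3: separated clusters

Let $R_j=cH^{-2j}/\delta$, with $c$ chosen so that $|T_\xi z|\le1$ whenever $|z|\le R_0$. Put $n_j(z)=\#(E\cap B(z,R_j))$. Points with $n_0(z)>M$ contribute nothing outside $\mathcal R$, so we remove them from the support of $h$. Assign to each remaining point an index $j\in\{1,\dots,J\}$ with $n_{j-1}(z)\le M^{1/J}n_j(z)$.

Among the points of index $j$, choose a maximal set of *centers* at mutual distances greater than $2R_j$. Attach every point of index $j$ to one center within distance $2R_j$.

For a center $z$, at most $M^{1/J}$ centers $z'$ satisfy both $|z'-z|\le R_{j-1}/2$ and $n_j(z')\ge n_j(z)$. This is because the balls $B(z',R_j)$ are disjoint subsets of $B(z,R_{j-1})$. Greedy coloring, in decreasing order of $n_j$, therefore splits the centers into at most $M^{1/J}$ classes, each $R_{j-1}/2$-separated.

This splits $h$ into $K\le JM^{1/J}$ pieces. Fix one piece $\tilde h$, with set of centers $Z$ and radius $R=R_j$. It is supported on disjoint clusters $E_z\subset B(z,2R)$, $z\in Z$. Choose a dyadic $\sigma\sim(HR)^{-1}$. Then
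$$H\lesssim\sigma/\delta\lesssim H^{2J},\qquad|z-z'|\gtrsim H/\sigma\quad\text{for distinct }z,z'\in Z.$$

### Step 4: collisions are rare

For $\tau\in\mathcal P_\sigma$, call $z\in Z$ *$\tau$-isolated* if $|T_{\sigma,c_\tau}(z'-z)|\ge1$ for every other $z'\in Z$. Let $\Omega_z$ be the set of $\xi$ such that $z$ is not isolated for the cube $\tau\ni\xi$, but
$$\#\{z'\in Z:|T_\xi(z'-z)|\le1\}\le M.\tag{10}$$
We claim that $|\Omega_z|\lesssim M/H$.

Each $\xi\in\Omega_z$ has a *witness* $z'=z+(x,t)\in Z\setminus\{z\}$, meaning that $|t|\le\sigma^{-2}$ and $|x+Q_t\xi|\le C/\sigma$. The separation of $Z$ forces $|t|\gtrsim H/\sigma$. By linear independence, we can assign to $z'$ a coordinate $i$ with $|Q_te_i|\gtrsim H/\sigma$.

Fix $i$ and a line parallel to $e_i$. For each $z'$ with coordinate $i$ that witnesses a point of $\Omega_z$ on this line, choose one such point $\xi_{z'}$. Put $\ell_{z'}=(\sigma|Q_te_i|)^{-1}\lesssim1/H$. The points of the line witnessed by $z'$ have measure $O(\ell_{z'})$.

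Let $I_{z'}$ be the interval on the line with center $\xi_{z'}$ and radius $cH\ell_{z'}$. For small $c$ we have $|T_\xi(z'-z)|\le1$ on $2I_{z'}$, because $\delta/\sigma\lesssim1/H$. If several of the intervals $I_{z'}$ share a point, the center of the shortest lies in all their doubles. By (10), there are then at most $M$ of them. All the intervals lie in a bounded set, so $\sum\ell_{z'}\lesssim M/H$. Fubini's theorem proves the claim.

Let $\mathcal B_\xi=\bigcup_{z:\,\xi\in\Omega_z}B(T_\xi z,2)$. Its measure is $O(|E|)$ for each $\xi$, and $O(|E|M/H)$ on average. So the $L^2_\xi$ norm of $|\mathcal B_\xi|$ is $O(\lambda^{-2}|E|)$.

### Step 5: conclusion

Define
$$a_z(\xi)=\sum_{y\in E_z}h(y)e(-(y-z)\cdot\Sigma(\xi)).$$
Convolve the corresponding lattice measure with a Schwartz function whose Fourier transform equals $1$ on the surface. The restriction estimate then gives $\|a_z\|_{q'}^r\lesssim|E_z|$. Hence
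$$\Big\|\sum_z|a_z|^r\Big\|_{q'/r}\lesssim|E|.\tag{11}$$

Choose $\xi_\tau\in\tau$ minimizing $\sum_z|a_z|^r$. Put $h^\tau(z)=a_z(\xi_\tau)$ at the $\tau$-isolated centers, and $h^\tau=0$ elsewhere. After the rescaling (2), the support of $h^\tau$ is $1$-separated. So (7) at scale $\delta/\sigma$, together with (11), gives for every $\eta>0$
$$\Big(\sum_\tau\int_\tau\|W_\delta h^\tau(\xi,\cdot)\|_r^{q'}d\xi\Big)^{r/q'}\lesssim_\eta H^{2J\eta}|E|.\tag{12}$$

Now let $\xi\in\tau$, $(\xi,\zeta)\notin\mathcal R$ and $\zeta\notin\mathcal B_\xi$. Only centers with $|T_\xi z-\zeta|<2$ contribute to $W_\delta\tilde h$ or $W_\delta h^\tau$. These centers satisfy (10), so they are $\tau$-isolated. Their clusters contain at most $M$ points in total. Replacing $\xi$ by $\xi_\tau$ in $a_z$, and $y$ by $z$ inside $\phi$, costs $O(R\sigma)=O(1/H)$ per point. Therefore
$$|W_\delta\tilde h(\xi,\zeta)-W_\delta h^\tau(\xi,\zeta)|\lesssim M/H.$$

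Outside the exceptional sets, $|W_\delta h|>\lambda$ thus forces $|W_\delta h^\tau|>\lambda/(2K)$ for one of the $K$ pieces. By Chebyshev's inequality and (12),
$$\|N_\lambda\|_{q'/r}\lesssim_\eta\big(K\lambda^{-2}+K^{1+r}\lambda^{-r}H^{2J\eta}\big)|E|.$$
Since $K\le J\lambda^{2/J}$, choosing $J$ large and then $\eta$ small proves (9). ∎

## 5. Three-dimensional surfaces: first cases

From now on $d=n=3$ and $Q$ is nondegenerate. Since some $B(w,\cdot)$ is injective, $m\ge\dim U$ when $V=\mathbb R^3$. It follows that $k-3\le m$ for every pair, unless $U=V$ is a plane on which $Q$ vanishes. Consequently $p_*=p_c$, and **Theorem 2(b) proves Theorem 1 for $p>p_c$.**

By interpolation with $p=2$, it remains to treat $4<p<p_c$. Suppose $Q$ vanishes on no plane. Since $\alpha<2/p$ for $p<6$, Theorem 2(a) applies unless
$$B(U,V)=0\quad\text{for some line }U\text{ contained in a plane }V.\tag{13}$$
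We call such surfaces *borderline*, and treat them in §6. This section treats the surfaces that vanish on a plane. Both cases use the following two observations.

For an interval $I$, write $f_I=f_{I\times[0,1]^2}$. Write $I\sim I'$ if the two dyadic intervals have the same length $a$ and are at distance $a$ or $2a$. The first observation is that, for $\delta\le a_1\le a_0$,
$$\max_{|I|=a_0}|f_I|\le2\max_{|I|=a_1}|f_I|+4\sum_{a_1\le a<a_0}\beta_a,\qquad\beta_a=\max_{I\sim I',\,|I|=a}|f_If_{I'}|^{1/2}.\tag{14}$$
Indeed, let $M_a$ be the largest modulus of a sum of one or two adjacent terms $f_I$ with $|I|=a$. Among four consecutive terms, those exceeding $\beta_a$ in modulus are pairwise adjacent. Hence $M_{2a}\le M_a+4\beta_a$, and iteration gives (14).

Second, consider a $\rho$-admissible family. Suppose the Fourier supports of $f_{\tau_1}\overline{f_{\tau_2}}$ and $f_{\tau_3}\overline{f_{\tau_4}}$ share a point $(v,\nu)$. Then there are $\xi,w$ such that $\xi+v,\ \xi,\ \xi+w+v,\ \xi+w$ lie within $O(\rho)$ of $\tau_1,\dots,\tau_4$ respectively, and
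$$2B(v,w)=Q(\xi+w+v)-Q(\xi+w)-Q(\xi+v)+Q(\xi)=O(\rho^2).\tag{15}$$

### Surfaces that vanish on a plane

After linear changes, $Q(\xi)=\xi_1\xi$. Let $4<p<8$, $|I|=a$ and $L=a/\delta$. Apply flat decoupling into $a$-cubes, and then Oh's theorem on each cube. For $2\le r\le8$, this gives
$$\|f_I\|_r\lesssim_\epsilon L^\epsilon\delta^{-4\alpha_r}\Big(\sum_{\theta\subset I\times[0,1]^2}\|f_\theta\|_r^r\Big)^{1/r}.\tag{16}$$

Let $I\sim I'$ with $L$ large, and expand $\int|f_I|^2|f_{I'}|^2$ into quadruples of cubes. By (15), a nonzero term has $|w_1|\sim a$ and $v_1w+w_1v=O(\delta^2)$. The first coordinate gives $|v_1|\lesssim\delta/L$, and then $|v|\lesssim L^{-2}$. So each cube occurs in at most
$$CL\delta^{-2}(1+L^{-2}\delta^{-1})^2\lesssim L^{-1}\delta^{-4}$$
nonzero terms. Thus $\int|f_If_{I'}|^2\lesssim L^{-1}\delta^{-4}\sum\|f_\theta\|_4^4$, with the sum over the two strips.

Bilinear interpolation with (16) at $r=8$ gives
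$$\|\beta_a\|_p\lesssim(\delta/a)^c\delta^{-4\alpha}\Big(\sum_\theta\|f_\theta\|_p^p\Big)^{1/p}.$$
For bounded $L$ this follows directly from (16). Now use (14) with $a_0=1$ and $a_1=\delta$, and use (16) for the strips of width $\delta$. The sum over $a$ converges, so $D_p(\delta)\lesssim\delta^{-4\alpha}$. ∎

## 6. Borderline surfaces

Fix $4<p<6$. In (13), take $U=\mathbb Re_3$ and $V=\{\xi_1=0\}$. After a linear change in the target, $Q=(q_1,q_2,2\xi_1\xi_3+q_0)$, where the $q_i$ are forms in $\xi'=(\xi_1,\xi_2)$ and $q_1,q_2$ are independent.

If $q_1$ or $q_2$ has a $\xi_2^2$ term, use it to remove that term from $q_0$, and absorb the rest of $q_0$ into $\xi_3$. Otherwise $q_1,q_2$ span the same space as $\xi_1^2,\xi_1\xi_2$, and $q_0$ has a $\xi_2^2$ term because $Q|_V\ne0$. This leaves two types:

- **Type I:** $Q=(q_1(\xi'),q_2(\xi'),2\xi_1\xi_3)$, with $Q(e_2)\ne0$.
- **Type II:** $Q=(\xi_1^2,\ 2\xi_1\xi_2,\ 2\xi_1\xi_3+\xi_2^2)$.

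### 6.1 Estimates on boxes

For a $\rho$-admissible family, write $[R]_r=(\sum_{\tau\in\mathcal P_\rho,\,\tau\subset R}\|f_\tau\|_r^r)^{1/r}$.

**Lemma 6.** *If $R$ is a dyadic $a\times b\times h$ box with $\rho\le a\le\min(b,h)$, and $2<r<6$, then*
$$\|f_R\|_r\lesssim_\epsilon(a/\rho)^\epsilon(bh^2\rho^{-3})^{\alpha_r}[R]_r.$$

*Proof.* Flat decoupling into $a\times b\times a$ boxes costs $(h/a)^{2\alpha_r}$. Translate such a box to the origin using (2). On it, some linear combination of the components of $Q$ equals $(\xi_2+\mu\xi_1)^2+O(a^2)$, with $\mu$ a constant. Theorem 2(a) for the parabola, in rescaled cylindrical form, decouples the box into $a$-cubes at cost $(b/a)^{\alpha_r}$. Oh's theorem on these cubes costs $(a/\rho)^{3\alpha_r+\epsilon}$. ∎

**Lemma 7.** *Let $R=I\times J\times[0,1]$ and $R'=I'\times J\times[0,1]$, where $I\sim I'$, $|I|=a\ge\delta$ and $|J|=b\ge a$. Put $\rho=\max(a^2,\delta)$ and $L=a/\rho$. Assume $b=1$ in Type I, and $b^2\lesssim aL^{3/2}$ in Type II. Then*
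$$\big\||f_Rf_{R'}|^{1/2}\big\|_p\lesssim L^{-c}(b\rho^{-3})^\alpha[R\cup R']_p.$$

*Proof.* By Lemma 6 we may assume that $L$ is large. By bilinear interpolation with Lemma 6 at an exponent in $(p,6)$, it suffices to prove the estimate with exponent $4$.

Consider a frequency shared by a product from $R$ and a product from $R'$. In (15) we have $|w_1|\sim a$, $|v_1|\lesssim a$ and $|w_2|\lesssim b$. We claim that
$$|v_3|\lesssim L^{-1/2},\qquad\text{or else }Q\text{ has Type I and }|v_2|+|w_2|\lesssim a.\tag{17}$$

In Type II, the three components of (15) give successively
$$|v_1|\lesssim\rho^2/a,\qquad|v_2|\lesssim\rho^2b/a^2,\qquad|v_3|\lesssim L^{-2}(1+b^2/a)\lesssim L^{-1/2}.$$

In Type I, the third component gives $|v_3|\lesssim(|v_1|+\rho^2)/a$. So the first alternative holds whenever $|v_1|\lesssim\rho^2/a$. Let $B'$ be the bilinear map of $(q_1,q_2)$.

- If $B'(e_2,\cdot)$ is singular, then $\xi_1^2$ is a combination of $q_1,q_2$. Hence $|v_1|\lesssim\rho^2/a$.
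- If it is invertible and $|w_2|\ge Ca$, then $B'(w',\cdot)=w_2B'(e_2,\cdot)+O(a)$ has an inverse of norm $O(1/a)$. Hence $|v'|\lesssim\rho^2/a$.
- If it is invertible and $|v_2|\ge Ca$, the same argument gives $|w'|\lesssim aL^{-2}$, which is impossible.

This proves (17).

Take a dyadic $h\sim L^{-1/2}$ with $h\ge a$, which is possible since $L\le1/a$. Let $P$ be a real smooth Fourier cutoff to $|v_3|\lesssim h$, equal to $1$ on the range of the first alternative. Then
$$\int|f_Rf_{R'}|^2=\big\langle P|f_R|^2,P|f_{R'}|^2\big\rangle+\big\langle(1-P^2)|f_R|^2,|f_{R'}|^2\big\rangle.$$

For the first term, divide $R$ into $a\times b\times h$ boxes $S$. Only boxes at distance $O(h)$ interact under $P$, so Lemma 6 gives
$$\big\|P|f_R|^2\big\|_2^2\lesssim h^{-1}\sum_S\|f_S\|_4^4\lesssim L^\epsilon h\,b\rho^{-3}[R]_4^4.$$
The same holds for $R'$.

The second term vanishes in Type II. In Type I, expand it into $a\times a\times1$ boxes $S$. By (17), only quadruples of boxes at mutual distance $O(a)$ contribute. The term is therefore at most
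$$C\sum_S\|f_S\|_4^4\lesssim L^\epsilon a\rho^{-3}[R\cup R']_4^4.$$
Since $a\le1/L$ and $b=1$ here, both terms gain a power of $L$. ∎

### 6.2 Estimates on strips

Define $A$ by (6), take $\delta\ge\delta_0$, and normalize $X_\delta=1$, so that $X_\ell\le A$. We will fix a small constant $a_0$, and then a much smaller constant $s$. We may assume that $\delta$ is sufficiently small in terms of both, since the remaining scales are covered by the triangle inequality. Dependence of constants on $a_0$ or $s$ is shown by subscripts.

We claim that
$$\Big\|\max_{|I|=a_0}|f_I|\Big\|_p\le C_sA^{1-c}+C(a_0^c+s^c)A.\tag{18}$$

Whenever Lemma 7 applies with $b=1$, it gives $\|\beta_a\|_p\lesssim L^{-c}X_\rho$. This is $O(a^cA)$ for $a\ge\delta^{1/2}$, and $O((\delta/a)^c)$ otherwise. These bounds sum over $a<a_0$ to $O(1+a_0^cA)$.

In Type I, apply (14) with $a_1=\delta$. Lemma 6 bounds the remaining term by $O(1)$, and (18) follows.

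In Type II, apply (14) with $a_1\sim\delta^{3/5}$. This is permitted because $aL^{3/2}\gtrsim1$ for $a\ge a_1$. Write $f_{I,J}=f_{I\times J\times[0,1]}$, and for $\ell\ge a_1$ put
$$Z_\ell=\ell^{-\alpha}\Big(\sum_{|I|=a_1,\ |J|=\ell}\|f_{I,J}\|_p^p\Big)^{1/p}.$$
It remains to bound $Z_1$. Lemma 6 with $\rho=a=a_1$ gives $Z_\ell\lesssim X_{a_1}\le A$.

Let $b_1\sim\delta^{1/2}$. For $b=b_1$ and $\delta\le a\le a_1$, Lemma 7 applies with $\rho=\delta$, since $b_1^2\lesssim a$. Apply (14) to each $f_{I,J}$ with $|J|=b_1$, going from width $a_1$ down to $\delta$. Lemmas 6 and 7 give
$$Z_{b_1}\lesssim1+\sum_{a\ge\delta}(\delta/a)^c\lesssim1.$$

Now fix $I$ and translate it to $[0,a_1]$ using (2). On the Fourier support of $f_I$ we then have $\omega_3=\xi_2^2+O(a_1)$. On each translate of the $(x_2,t_3)$-plane, apply Lemma 3 for the parabola at scale $s$; this is allowed since $a_1\le s^2$. Then apply Lemma 4 with smallest scale $b_1$ and $\kappa=a_1$. Integrate in the other variables and sum over $I$, using Hölder's and Minkowski's inequalities. The result is
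$$Z_1\lesssim_\epsilon s^{-\epsilon}Z_s^{1-\vartheta}\Big(Z_{b_1}+\sum_{b_1<\ell\le s}(\ell+a_1/\ell)^cZ_\ell\Big)^\vartheta\lesssim s^{-\epsilon}A^{1-\vartheta}(1+s^cA)^\vartheta,$$
where we used $a_1/b_1\sim\delta^{1/10}\le s$. Taking $\epsilon$ small proves (18).

### 6.3 Reduction to a sparse set

Tile $\mathbb R^6$ by cubes $\Delta$ of side $1/s$. Take adapted Schwartz functions $\psi_\Delta$ with $|\psi_\Delta|\gtrsim1$ on $\Delta$ and Fourier support in $B(0,s)$. Define
$$Y=\bigcup_\Delta\Big\{z\in\Delta:|f(z)|^2>\frac\Lambda{|\Delta|}\int_\Delta|f|^2\Big\}.$$
Then $|Y\cap\Delta|\le|\Delta|/\Lambda$. By orthogonality, for $z\in\Delta$,
$$\frac1{|\Delta|}\int_\Delta|f|^2\lesssim\sum_{\tau\in\mathcal P_s}|f_\tau|^2*\mu(z),$$
where $\mu$ is the probability density proportional to $(1+s|z|)^{-7}$. Lemma 4 gives $\|f\|_{L^p(Y^c)}\lesssim\Lambda^{1/2}(1+s^{c_1}A)$ for some $c_1>0$. Taking $\Lambda=s^{-c_1}$, we obtain
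$$\|f\|_{L^p(Y^c)}\le C_s+Cs^cA.\tag{19}$$

### 6.4 The estimate on $Y$

The polynomial $\det B(w,\cdot)$ is a nonzero cubic form in $(w_1,w_2)$. Its zero set in $\mathbb R^2$ consists of at most three lines, one of which is $w_1=0$. In Type II that is the only line.

Call the dyadic $a_0\times a_0\times1$ boxes *columns*. For each of the lines, cut $\mathbb R^2$ into parallel bands of width $a_0$. Group the columns into *slabs* $\Pi$ according to the band that contains the corner of their base. For the line $w_1=0$, the slabs are the strips in (18). Call two columns *transverse* if the difference of their base corners is at distance at least $5a_0$ from each line.

At a given point, choose a column $S_*$ maximizing $|f_{S}|$. Every column not transverse to $S_*$ lies in one of $O(1)$ slabs near $S_*$. Only $O(1)$ columns lie in more than one of those slabs. Therefore
$$|f|\lesssim\max_\Pi|f_\Pi|+\max_S|f_S|+a_0^{-2}\max_{S,S'\text{ transverse}}|f_Sf_{S'}|^{1/2}.\tag{20}$$

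**Columns and slabs.** Flat decoupling gives $\|\max_S|f_S|\|_p\lesssim a_0^\alpha X_{a_0}$. The slabs parallel to $w_1=0$ are controlled by (18).

Any other slab occurs in Type I, and its $a_0$-cubes project with bounded multiplicity to the $(\xi_1,\xi_3)$-plane. By (1), the decoupling exponent of the form $2\xi_1\xi_3$ is $\max(2\alpha,4\alpha-2/p)$, which is less than $3\alpha$. Cylindrical decoupling bounds the total contribution of these slabs by $Ca_0^cX_{a_0}\le Ca_0^cA$.

**Transverse pairs.** Put $g=f_S\psi_\Delta$ and $g'=f_{S'}\psi_\Delta$. Their Fourier supports lie within $O(s)$ of the graph of $Q$. If a frequency $(\xi,\omega)$ of $g$ contributes to the frequency $(w,\nu)$ of $g\overline{g'}$, then
$$2B(\xi,w)=\nu+Q(w)+O(s),\qquad\omega=Q(\xi)+O(s).$$
Transversality gives $|\det B(w,\cdot)|\gtrsim_{a_0}1$, so these $(\xi,\omega)$ form a set of measure $O_{a_0}(s^6)$. By Plancherel's theorem and Cauchy–Schwarz, $\|gg'\|_2\lesssim_{a_0}s^3\|g\|_2\|g'\|_2$.

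Since $|Y\cap\Delta|^{1/2}\le\Lambda^{-1/2}s^{-3}$, summing over $\Delta$ gives
$$\int_Y|f_Sf_{S'}|\lesssim_{a_0}\Lambda^{-1/2}\|f_S\|_2\|f_{S'}\|_2.$$
With $Y$ held fixed, this estimate is valid for all $s$-admissible families. Interpolate it with Oh's $L^6$ estimate at scale $s$. We get
$$\big\||f_Sf_{S'}|^{1/2}\big\|_{L^p(Y)}\lesssim_{a_0,\epsilon}\Lambda^{-c}s^{-\epsilon}X_s,$$
which is at most $C_{a_0}s^cA$ for small $\epsilon$.

Combining these bounds with (18), (19) and (20), we have
$$\|f\|_p\le C_sA^{1-c}+\big(Ca_0^c+C_{a_0}s^c\big)A.$$
Choose $a_0$, and then $s$, so that the bracket is at most $1/2$. Taking the supremum over admissible families and over $\delta\ge\delta_0$ gives $A\le CA^{1-c}+A/2$. Hence $A$ is bounded independently of $\delta_0$. This completes the proof of Theorem 1. ∎
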